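\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_n}
\newcommand{\gll}{\widehat{\mathfrak{gl}}_n}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\g}{\mathbf g}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname*{Res}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\begin{document}

\title[The level--$0$ decomposition at arbitrary level]
{The level--$0$ decomposition of integrable highest weight modules of arbitrary
level over the quantum toroidal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible integrable highest weight modules of the quantum
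toroidal algebra are completely reducible under the level--$0$ action of
$U'_q(\sll)$, and we decompose them in terms of skew Young diagrams. The level
and the second parameter of the algebra are arbitrary. We also prove that the
level--$1$ modules studied by Takemura are the only non-trivial ones of finite
length under the other action of $U'_q(\sll)$.
\end{abstract}
\maketitle

\section{Introduction}

The quantum toroidal algebra $\E$ of type $\mathfrak{sl}_n$ depends on two
parameters $q,d$. It gives two actions of $U'_q(\sll)$ on each of its irreducible
integrable highest weight modules: a horizontal one, of some level $\ell$, and a
vertical one, of level $0$. Saito, Takemura and Uglov \cite{STU} found that the
level--$1$ modules $V(\Lambda_i)$ of $U_q(\sll)$ are $\E$--modules when
$d^n=q^{\pm n}$ (the case $p=1$ in their notation). Takemura \cite{T} proved that
under the level--$0$ action $V(\Lambda_i)$ is a direct sum of irreducible modules
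labelled by border strips.

At higher levels the known results concern $\gll$. For a value of $d$ which
depends on the level, $\E$ acts on the tensor product of $V(\Lambda)$ with a
bosonic Fock space \cite{TU2,FJM}. Uglov \cite{U} decomposed the Yangian version
of this module for $\Lambda=\ell\Lambda_0$, and Gelfand--Tsetlin bases for general
$\Lambda$ are given in \cite{BMRT}. For generic $q,d$ the Fock space is treated in
\cite{TU1}, and modules with bases of plane partitions in \cite{FJMM1}. Freitas
and Mukhin \cite{FM} have recently classified the locally finite thin modules,
also for generic $q,d$. For the modules $V(\Lambda)$ themselves, Kirillov, Kuniba
and Nakanishi \cite{KKN} obtained a spectral decomposition of the character which
at level $1$ is the decomposition by border strips. Whether it comes from a hidden
symmetry at higher levels was left open in \cite{KKN} and \cite[\S1.2.2]{U}.

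In this paper we find the exact range in which Takemura's theorem holds. We allow
any $n\ge2$, any $\ell\geq1$, any $d\neq0$, and any $q$ which is not a root of
unity. Theorem \ref{main} states that an irreducible integrable highest weight
$\E$--module is completely reducible under the level--$0$ action if and only if
its highest weight satisfies an explicit condition (Definition \ref{adm}). It
also gives the decomposition in terms of skew Young diagrams. Theorem \ref{hor}
states that the module has finite length under the horizontal action only if
$\ell=1$ and $d^n=q^{\pm n}$. In particular, no $V(\Lambda)$ of level $\ell\ge2$
extends to a graded $\E$--module. Finally, Theorem \ref{spec} shows that for all
$n\ge3$, $\ell\ge2$ the spectral decomposition of $V(\ell\Lambda_0)$ is not the
irreducible decomposition of any level--$0$ action, toroidal or not. We do not
compute composition multiplicities for the modules which are not completely
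reducible.

The sufficiency part of Theorem \ref{main} adapts the non-intersecting paths and
the thinness criterion of Mukhin and Young \cite{MY}. For generic parameters the
resulting bases are those of \cite{FJMM1,FM}, and the periodic ones are analogous
to the bases of \cite{SV} for the double affine Hecke algebra. The necessity part
requires a different argument, since an irreducible level--$0$ module need not be
thin. Our main tool is a grading of the module by the supports of the currents;
a refinement of $q$--characters of this kind is used by Negu\c{t} \cite{N}.

\section{The two actions of the quantum affine algebra}

\subsection{Definition of the quantum toroidal algebra}
We write the group $G=\Z/n\Z\times\C^\times$ multiplicatively and call $i$ the
\emph{colour} of $g=(i,c)$. Put
\[
x=(1,qd^{-1}),\qquad y=(-1,qd),\qquad e=xy=(0,q^2).
\]
Let $\Psi_{(i,c)}$ be the $n$--tuple of rational functions whose $i$--th entry is
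$(qz-q^{-1}c)/(z-c)$ and whose other entries are $1$. Set
$A_g=\Psi_g\Psi_{ge}\Psi_{gx}^{-1}\Psi_{gy}^{-1}$, and let $A_{ij}(z/w)$ be the
$i$--th entry of $A_{(j,w)}$.

\begin{df}
The algebra $\E$ is generated by the coefficients of the series
$E_i(z)=\sum_{r\in\Z}E_{i,r}z^{-r}$, $F_i(z)=\sum_{r\in\Z}F_{i,r}z^{-r}$ and of the
mutually commuting series $K_i^\pm(z)=K_i^{\pm1}+O(z^{\mp1})$, $i\in\Z/n\Z$. The
relations are
\begin{gather*}
K_i^\pm(z)E_j(w)=A_{ij}(z/w)E_j(w)K_i^\pm(z),\\
K_i^\pm(z)F_j(w)=A_{ij}(z/w)^{-1}F_j(w)K_i^\pm(z),\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\,\delta(z/w)\,(K_i^+(z)-K_i^-(z)),
\end{gather*}
the exchange relations
\begin{equation}\label{FF}
\begin{aligned}
E_i(z)E_j(w)&=A_{ij}(z/w)E_j(w)E_i(z),\\
F_i(z)F_j(w)&=A_{ij}(z/w)^{-1}F_j(w)F_i(z)
\end{aligned}
\end{equation}
with denominators cleared, and the Serre relations of \cite[\S2.1]{FJMM2}.
\end{df}

This is the algebra of \cite{FJMM2} with the central element $q^c$ set to $1$. The
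horizontal subalgebra $U^h$ is generated by all $E_{i,0},F_{i,0},K_i^{\pm1}$. The
vertical subalgebra $U^v$ is generated by the currents with $i\ne0$. Both are
images of $U'_q(\sll)$, and $U^v$ gives the level--$0$ action.

Let $R=\{(X,Y)\in\Z^2\mid x^Xy^Y=1\}$. Since $e$ has infinite order, $X-Y$ embeds
$R$ into $n\Z$. The substitution $i\to-i$, $d\to d^{-1}$ preserves $U^h$ and $U^v$
and interchanges $x$ and $y$. We may therefore assume throughout that
\begin{equation}\label{R}
R=0\qquad\text{or}\qquad R=\Z(a,b),\quad a\ge|b|,\quad a-b\in n\Z_{>0}.
\end{equation}
The condition $d^n=q^{\pm n}$ then means that $(a,b)=(n,0)$. We have $a\ge2$ unless
$(a,b)=(1,-1)$, that is, unless $n=2$ and $x=y$.

\subsection{Irreducible highest weight modules}\label{hw}
Let $\g=(g_1,\dots,g_\ell)\in G^\ell$, $\ell\ge1$, and let $i_k$ be the colour of
$g_k$. Denote by $L=L(\g)$ the irreducible $\E$--module generated by a vector $v$
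which is killed by all $E_{i,r}$ and on which $(K_i^\pm(z))_i$ acts by
$\prod_k\Psi_{g_k}$. It has highest weight $\Lambda=\sum_k\Lambda_{i_k}$ of level
$\ell$, it is integrable, and its weight spaces are finite-dimensional. These are
all the non-trivial irreducible integrable highest weight modules of type $1$
\cite{M2,CP}.

Let $X$ be a word in the generators. Up to a power of $q-q^{-1}$, the coefficient
of $v$ in $Xv$ is a Laurent polynomial in $q$, $d$ and the parameters of $\g$. An
element $X$ of $\E$ kills $L$ if and only if this coefficient vanishes for all
products $X'XX''$. Hence operator identities on $L$ which hold for generic
parameters remain true wherever their coefficients are defined.

For a function $\phi$ on $G$ put
\[
\Delta\phi(g)=\phi(g)-\phi(g/x)-\phi(g/y)+\phi(g/e).
\]
Let $[g]$ be the characteristic function of $g$, and let $u_0=\sum_k[g_k]$. For a
finitely supported $\beta:G\to\N$ put $|\beta|=\sum_g\beta(g)$ and
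\[
u_\beta=u_0-\Delta\beta,\qquad
\psi_\beta=\prod_g\Psi_g^{u_\beta(g)}=\psi_0\prod_gA_g^{-\beta(g)}.
\]
For $g=(i,c)$ the order of the pole of the entry $\psi_{\beta,i}$ at $c$ is
$o_\beta(g)=u_\beta(g)-u_\beta(ge)$. Explicitly,
\begin{multline}\label{ord}
o_\beta(g)=u_0(g)-u_0(ge)+\beta(g/x)+\beta(g/y)+\beta(ge)\\
-\beta(gx)-\beta(gy)-\beta(g/e).
\end{multline}

\subsection{Local components of the currents}
For $f\in\C[w^{\pm1}]$ define $E_i(f)$, $F_i(f)$ linearly by $E_i(w^r)=E_{i,r}$,
$F_i(w^r)=F_{i,r}$. The assignment
\[
F_j(f')\mapsto\delta_{ij}F_j(ff'),\qquad E_j(f')\mapsto-\delta_{ij}E_j(ff'),
\qquad K_j^\pm(z)\mapsto0
\]
is a derivation of $\E$. It induces an operator $P_i(f)$ on the Verma module with
$P_i(f)v=0$. The identity $XP_i(f)=P_i(f)X-[P_i(f),X]$, $X\in\E$, shows that
$P_i(f)$ preserves the maximal submodule. We thus get commuting operators $P_i(f)$
on $L$.

The polynomials $f$ for which $F_i(f)$ kills a given weight space form an ideal of
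finite codimension, as one sees by commuting with $P_i$. The same holds for $E_i$.
By induction on the weight, $P_i(f)$ also kills a given weight space for all $f$ in
an ideal of finite codimension. By the Chinese remainder theorem,
\[
F_i(f)=\sum_{c\in\C^\times}F_{(i,c)}(f),
\]
where on each weight space the sum is finite and $F_{(i,c)}(f)$ depends only on a
finite jet of $f$ at $c$. So $F_{(i,c)}(f)$ makes sense for any power series $f$ in
$w-c$. We define $E_g(f)$ and $P_g(f)$ in the same way.

Let $L_\beta$ be the subspace on which $P_g(1)=\beta(g)$ for all $g$. Then
$L=\bigoplus_\beta L_\beta$. The operators $F_g(f)$ and $E_g(f)$ map $L_\beta$ to
$L_{\beta+[g]}$ and $L_{\beta-[g]}$. For $g=(i,c)$ the defining relations give
\begin{gather}
K_j(z)F_g(f)=F_g\bigl(A_{ji}(z/w)^{-1}f\bigr)K_j(z),\label{KF}\\
[E_g(f),F_{g'}(f')]=\frac{\delta_{gg'}}{q-q^{-1}}\Res_{w=c}f(w)f'(w)K_i(w)
\frac{dw}{w}.\label{EF}
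\end{gather}
Here, by induction on $|\beta|$, the series $K_j^\pm(z)$ on $L_\beta$ are the
expansions of one rational function $K_j(z)$, whose only eigenvalue is
$\psi_{\beta,j}$.

Put $\tau=\log(w/c)$ and $N(g)=P_g(\tau)$. This operator is nilpotent on $L_\beta$,
it is zero there if $\beta(g)=0$, and
\begin{equation}\label{NF}
[N(g),F_{g'}(f)]=\delta_{gg'}F_g(\tau f),\qquad
[N(g),E_{g'}(f)]=-\delta_{gg'}E_g(\tau f).
\end{equation}

\begin{lemma}\label{wave}
If $\xi\in L_\beta$ is an eigenvector of $K_i(z)$, then $\Delta N(g)\xi=0$ for all
$g$ of colour $i$.
\end{lemma}
\begin{proof}
For $r>0$ put $\phi_r(g)=P_g(\exp r\tau)$. The coefficient of $z^{-r}$ in
$\log(K_i^{-1}K_i^+(z))$ equals
\[
\frac{1-q^{-2r}}{r}\sum_{g=(i,c)}c^r\bigl(u_0(g)-\Delta\phi_r(g)\bigr),
\]
because the two operators agree on $v$ and have the same commutators with all
$F_j(f)$. On $L_\beta$ the expression in brackets is a polynomial in $r$, of the
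form $u_\beta(g)-r\Delta N(g)+\cdots$. Its constant term accounts for the
eigenvalue $\psi_{\beta,i}$. The lemma follows from the linear independence of the
functions $r\mapsto c^rr^k$.
\end{proof}

\begin{lemma}\label{rule}
{\rm(i)} If $\beta(g)=0$ and $o_\beta(g)\ge k\ge0$, then
$\dim L_{\beta+j[g]}\ge\binom kj\dim L_\beta$.

{\rm(ii)} If $L_\beta\ne0$ and $u_\beta(g)<0$, then $L_{\beta-[ge^{-j}]}\ne0$ for
some $j\ge1$.
\end{lemma}
\begin{proof}
Let $i$ be the colour of $g$. Consider the sum of the $L_{\beta'}$ with
$\beta'=\beta$ outside the colour $i$. It is a finite-dimensional module over the
$i$--th copy of $U'_q(\widehat{\mathfrak{sl}}_2)$, and the $L_{\beta'}$ are its
distinct generalized eigenspaces for $K_i(z)$. Each composition factor is a tensor
product of evaluation modules \cite{CP}, and eigenvalues multiply in tensor
products \cite{FR}. The eigenvalues of an evaluation module are the $i$--th entries
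of
\[
\varphi_p=\prod_{0\le r<p}\Psi_{g'e^r}\prod_{p<r\le m}\Psi_{g'e^r}^{-1},
\qquad 0\le p\le m,
\]
for some $g'$ and $m$. Their poles are simple. If $p>0$ there is a pole at
$g'e^{p-1}$, and $A_{g'e^{p-1}}^{-1}$ changes $\varphi_p$ to $\varphi_{p-1}$. If
$p<m$ there is a pole at $g'e^p$, and $A_{g'e^p}$ changes $\varphi_p$ to
$\varphi_{p+1}$. There are no other poles.

In case (i), every product equal to $\psi_{\beta,i}$ has at least $k$ factors with
a pole at $g$. All these poles are of the first kind, since $\beta(g)=0$. We may
change any $j$ of these factors, and the result determines both the original
product and the choice made. In case (ii), some factor contains $\Psi_g^{-1}$, and
we change it from $\varphi_p$ to $\varphi_{p+1}$.
\end{proof}

\begin{lemma}\label{local}
Let $W\subset G$. Suppose that $L(\g)_\alpha\ne0$ and that
$L(\g)_{\alpha-[g]}=0$ for all $g\in W$. Suppose also that on $W$ the function
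$o_\alpha$ coincides with the function $o_0$ of another module $L(\g')$. Then
$\dim L(\g)_{\alpha+\beta}\ge\dim L(\g')_\beta$ for all $\beta$ supported in $W$.
\end{lemma}
\begin{proof}
Take a joint eigenvector $\xi\in L(\g)_\alpha$ of the $K_i(z)$, and put
$\kappa=\psi_\alpha^{-1}\prod_k\Psi_{g'_k}$. For $g=(i,c)\in W$ the function
$\kappa_i$ is regular at $c$. Replacing $F_g(f)$ by $F_g(\kappa_if)$ for $g\in W$,
and $K_i(z)$ by $\kappa_i(z)K_i(z)$, preserves \eqref{KF} and \eqref{EF}. After
this change $\xi$ has the eigenvalue of the highest weight vector of $L(\g')$, and
it is killed by the $E_g(f)$, $g\in W$. These data determine the scalar by which a
word $E\cdots EF\cdots F$, with both halves of degree $\beta$, acts on $\xi$. The
matrix of these scalars is therefore the same as in $L(\g')$, where its rank is
$\dim L(\g')_\beta$.
\end{proof}

\section{Skew Young diagrams and non-intersecting paths}

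\subsection{The level--$0$ modules attached to skew diagrams}
The content of a box is its column number minus its row number. Let $D$ be a skew
diagram with columns of height at most $n$, and let $g\in G$ have colour $0$. We
allow $D$ to end on the right with infinitely many columns of height $n$. Let
$V_D(g)$ be the irreducible $U^v$--module on whose highest weight vector
$(K_i(z))_{i\ne0}$ acts by
\begin{equation}\label{VD}
\prod\Psi_{ge^sy^{-m}}.
\end{equation}
The product is over the columns of height $m$, $0<m<n$, and $s$ is the content of
the top box of the column. We use the following known fact.

\begin{prop}[\cite{C}; see also \cite{T,MY}]\label{dim}
The dimension of $V_D(g)$ is the number of semi-standard tableaux of shape $D$ with
entries $1,\dots,n$.
\end{prop}

\subsection{Admissible highest weights}
\begin{df}\label{adm}
We call $\g$ \emph{admissible} if an equality $g_{k'}=g_kx^sy^{-t}$ with integers
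$s,t\ge0$ is possible only when $k=k'$ and $st=0$.
\end{df}

Consider a coset of $\langle x,y\rangle\subset G$ which contains $\nu\ge1$ of the
$g_k$. Choose in it an element $g_*$ of colour $0$ and put
$\pi(X,Y)=g_*x^Xy^Y$. Functions on the coset are identified with $R$--periodic
functions on $\Z^2$. The points of $\pi^{-1}(g_k)$ are called the \emph{marked
points with label} $k$. If $\g$ is admissible, one of the following holds.
\begin{itemize}
\item[(I)] $R=0$ or $b>0$, and the marked points form a sequence $(X_k,Y_k)$ which
increases strictly in both coordinates. If $R=0$, then $1\le k\le\nu$. Otherwise
$k\in\Z$ and $(X_{k+\nu},Y_{k+\nu})=(X_k+a,Y_k+b)$, so that $\nu\le b$.
\item[(II)] $R=\Z(a,0)$, $\nu=1$, and the marked points are
$(X_k,Y_k)=(X_0+ka,Y_0)$, $k\in\Z$.
\end{itemize}
In both cases $\nu<a$ if $R\ne0$. Until the end of Section \ref{basis} we assume
that $\g$ is admissible.

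\subsection{Paths}
A \emph{configuration} in the given coset is a family of functions
$\eta_k:\Z\to\Z$, one for each marked point, such that
\begin{gather}
\eta_k(j)-\eta_k(j+1)\in\{0,1\},\quad
\eta_k(j)=\max(Y_k,X_k-j)\ \text{ for }|j|\gg0,\label{P1}\\
\eta_{k+\nu}(j+a-b)=\eta_k(j)+b\quad\text{if }R\ne0,\label{P2}\\
\eta_k(j)<\eta_{k+1}(j).\label{P3}
\end{gather}
In case (II) we impose \eqref{P3} only when $\eta_k(j)>Y_0$.

The points $(j+\eta_k(j),\eta_k(j))$ form a lattice path with steps down and to the
right. It cuts a Young diagram out of the quadrant with vertex $(X_k,Y_k)$. In case
(I), condition \eqref{P3} says that the paths are disjoint. In case (II) it says
that the diagram $\lambda=(\lambda_0,\lambda_1,\dots)$ is
\emph{$a$--restricted}, that is, $\lambda_r-\lambda_{r+1}<a$ for all $r$.

We name a unit square by its lower left corner and let $\beta(X,Y)$ be the number
of diagrams which contain the square $(X,Y)$. Choosing a configuration in every
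coset that meets $\g$, we obtain a finitely supported function $\beta$ on $G$. Let
$\CC$ be the set of these functions.

\begin{lemma}\label{comb}
{\rm(i)} The function $\beta$ determines the configurations. The set $\CC$ contains
$0$ and is closed under pointwise $\max$ and $\min$.

{\rm(ii)} If $\beta\le\beta'$ are distinct elements of $\CC$, then for some $g$ we
have $\beta+[g]\in\CC$ and $\beta+[g]\le\beta'$.

{\rm(iii)} Let $\beta\in\CC$. Then $o_\beta(g)\le1$ for all $g$. If $o_\beta(g)=1$,
exactly one of $\beta\pm[g]$ lies in $\CC$. Otherwise neither does.
\end{lemma}
\begin{proof}
It suffices to consider one coset.

(i) The value $\beta(j+Y,Y)$ is the number of $k$ with
$\max(Y_k,X_k-j)\le Y<\eta_k(j)$. Both bounds are non-decreasing in $k$. Hence
$\beta$ determines $\eta$, and the correspondence respects the order, $\max$ and
$\min$. Conditions \eqref{P1}--\eqref{P3} are preserved by $\max$ and $\min$.

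(ii) Call $(k,j)$ \emph{low} if $\eta_k(j)<\eta'_k(j)$. Modulo \eqref{P2} there are
finitely many low pairs. Suppose that a low $\eta_k(j)$, together with its
translates, cannot be increased by $1$. Then
\[
\eta_k(j-1)=\eta_k(j),\quad\text{or}\quad\eta_k(j+1)=\eta_k(j)-1,
\quad\text{or}\quad\eta_{k+1}(j)\le\eta_k(j)+1.
\]
Accordingly $(k,j-1)$, $(k,j+1)$ or $(k+1,j)$ is low, and we pass to that pair.
Steps of the first two kinds move the vertex left or down. A step of the third kind
increases its $X$--coordinate by at most $1$. To return to the initial pair shifted
by $m$ periods, we would need $m\nu$ steps of the third kind and an increase of $X$
by $ma$. Since $\nu<a$ this forces $m=0$, which is also impossible. So the process
stops at a low pair which can be increased.

(iii) Adding the squares one at a time, we see that $u_\beta$ is the signed count
of the corners of the paths. A \emph{lower} corner (down, then right) counts $+1$,
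and an \emph{upper} corner (right, then down) counts $-1$.

In case (I), $\beta+[g]\in\CC$ if and only if $g$ is a lower corner and $ge$ lies
on no path. Similarly, $\beta-[g]\in\CC$ if and only if $ge$ is an upper corner and
$g$ lies on no path. If $g$ is a lower corner, its path contains $gx$ and $gy$, so
$ge$ is a lower corner or lies on no path. Likewise, if $ge$ is an upper corner,
then $g$ is an upper corner or lies on no path. Since
$o_\beta(g)=u_\beta(g)-u_\beta(ge)$, the claim follows.

In case (II), $o_\beta\le0$ below the row $Y_0$. In the row $Y_0+r$, as a function
of $X-X_0\in\Z/a\Z$, it equals
\[
[\lambda_r]+[\lambda_r-1]-[\lambda_{r-1}]-[\lambda_{r+1}-1],
\]
where the third term is omitted for $r=0$. The first two points are distinct. The
first is not cancelled exactly when increasing $\lambda_r$ by $1$ gives an
$a$--restricted partition. The second is not cancelled exactly when decreasing
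$\lambda_r$ by $1$ does.
\end{proof}

\subsection{The skew diagrams of a configuration}
A \emph{skeleton} in the given coset is an array of integers $s=(s_{k,j})$, where
$k$ runs over the marked points and $j\in\Z$, such that
\begin{gather*}
0\le s_{k,j}-s_{k,j+1}\le n,\qquad
s_{k,j}=\max(Y_k,X_k-nj)\ \text{ for }|j|\gg0,\\
s_{k+\nu,\,j+(a-b)/n}=s_{k,j}+b\ \text{ if }R\ne0,\qquad s_{k,j}<s_{k+1,j}.
\end{gather*}
In case (II) the last inequality is imposed only when $s_{k,j}>Y_0$. The skeleton
of a configuration is $s_{k,j}=\eta_k(nj)$.

Let $D_j(s)$ be the diagram whose $k$--th column has the contents
$s_{k,j},s_{k,j}-1,\dots,s_{k,j+1}+1$ from top to bottom. Put
\begin{equation}\label{Vs}
V_s=\bigotimes_jV_{D_j(s)}(g_*x^{nj}).
\end{equation}
If $R\ne0$, the product is over $0\le j<(a-b)/n$. If $R=0$, it is over $j\in\Z$,
and almost all factors are trivial.

\begin{lemma}\label{tab}
Each $D_j(s)$ is a skew diagram. The configurations with skeleton $s$ correspond
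bijectively to the collections of semi-standard tableaux with entries $1,\dots,n$
of the shapes $D_j(s)$ occurring in \eqref{Vs}.
\end{lemma}
\begin{proof}
Consider the paths in the strip $nj\le X-Y\le nj+n$. In case (II) we discard those
with $s_{k,j}=Y_0$, which give empty columns. If $s_{k,j}>Y_0$, then
$\eta_{k+1}>Y_0$ on the whole strip by \eqref{P2}. So in both cases the remaining
paths are subject to \eqref{P3} without exceptions.

The top and bottom rows of the $k$--th column are $k-s_{k,j}$ and $k-s_{k,j+1}-1$.
They do not increase with $k$, so $D_j(s)$ is a skew diagram. Fill the $k$--th
column, in increasing order, with the numbers $i$ for which the $i$--th step of the
$k$--th path in the strip goes down. The entries $\le i$ then end in the row
$k-\eta_k(nj+i)-1$. Thus \eqref{P3} says that the entries increase weakly along the
rows.
\end{proof}

\section{The decomposition}

\subsection{A basis in the admissible case}\label{basis}
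\begin{prop}\label{thin}
Let $\g$ be admissible. Then $\dim L_\beta=1$ for $\beta\in\CC$, and $L_\beta=0$
otherwise. If $\beta$ and $\beta-[g]$ lie in $\CC$, the operators $E_g(1)$ and
$F_g(1)$ between $L_\beta$ and $L_{\beta-[g]}$ are non-zero.
\end{prop}
\begin{proof}
We use induction on $|\beta|$. Write $E_g=E_g(1)$, $F_g=F_g(1)$ and
$L_\alpha=\C v_\alpha$. By \eqref{NF}, between one-dimensional spaces we have
$F_g(f)=f(c)F_g$ and $E_g(f)=f(c)E_g$, where $g=(i,c)$.

For $\beta\ne0$ the space $L_\beta$ is spanned by the vectors $\xi=F_g(f)v_\alpha$
with $\alpha=\beta-[g]\in\CC$. A vector of $L_\beta$ is zero if it is killed by all
$E_{g'}(f')$. For $g'\ne g$ we have
\[
E_{g'}(f')\xi=f(c)F_gE_{g'}(f')v_\alpha.
\]
This vanishes unless $\beta-[g']\in\CC$, and in that case
$\beta=\max(\alpha,\beta-[g'])\in\CC$. For $g'=g$, formula \eqref{EF} and Lemma
\ref{comb}(iii) give
\[
E_g(f')\xi=f(c)f'(c)(F_gE_g+\rho_\alpha)v_\alpha,\qquad
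\rho_\alpha=\frac1{q-q^{-1}}\Res_{w=c}\psi_{\alpha,i}(w)\frac{dw}w.
\]

Suppose that $\beta\notin\CC$, and put $\alpha'=\alpha-[g]$. If
$\alpha'\notin\CC$, then $E_gv_\alpha=0$ and $\rho_\alpha=0$. If $\alpha'\in\CC$,
then $E_gv_{\alpha'}=0$, so $F_gE_gv_\alpha=\rho_{\alpha'}v_\alpha$. Moreover
$\rho_\alpha=-\rho_{\alpha'}$, because $A_{ii}(1)=-1$. In both cases $\xi=0$.

Suppose that $\beta\in\CC$. Then $E_gv_\alpha=0$ and $\rho_\alpha\ne0$. Hence
$\xi=f(c)F_gv_\alpha$ and $E_gF_gv_\alpha\ne0$. At least one such $g$ exists by
Lemma \ref{comb}(ii). If $g\ne g'$ are two of them, then
$\alpha''=\beta-[g]-[g']\in\CC$ by Lemma \ref{comb}(i). The two vectors obtained
are non-zero multiples of $F_gF_{g'}v_{\alpha''}$ and $F_{g'}F_gv_{\alpha''}$. By
\eqref{FF} they are proportional, unless the numerator and the denominator in
\eqref{FF} vanish together. Under \eqref{R} this happens only if $n=2$, $x^2=1$ and
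$g'=gx$. But then we are in case (II), and $g$, $g'$ lie in the same row. They
cannot both be added to $\alpha''$. Thus $\dim L_\beta=1$.
\end{proof}

A skeleton of $\g$ will mean a choice $s$ of a skeleton in each coset that meets
$\g$. We then write $V_s$ for the tensor product of the modules \eqref{Vs}.

\begin{prop}\label{suff}
If $\g$ is admissible, then $L\simeq\bigoplus_sV_s$ as a $U^v$--module, the sum
being over all skeletons of $\g$.
\end{prop}
\begin{proof}
Fixing the skeleton amounts to fixing $\beta$ on the colour $0$. So the sum $L_s$
of the $L_\beta$ with skeleton $s$ is a $U^v$--submodule. The $A_g$ of non-zero
colour stay multiplicatively independent when their $0$--th entries are dropped
\cite{FR}. Hence the $K_i(z)$, $i\ne0$, separate the lines $L_\beta\subset L_s$. By
Lemma \ref{comb}(i),(ii) and Proposition \ref{thin}, any two of these lines are
connected, through the minimum of the two functions, by non-zero operators
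$E_g,F_g$ of non-zero colour. Therefore $L_s$ is irreducible.

Its highest weight vector corresponds to the configuration in which, in every
strip, each path makes its downward steps first. The corners inside the strips are
then the points occurring in \eqref{VD}. So $L_s$ is a subquotient of $V_s$. The
dimensions are equal by Proposition \ref{dim} and Lemma \ref{tab}.
\end{proof}

\subsection{An obstruction to complete reducibility}
Now let $\g$ be arbitrary. We call $(\beta,\gamma)$ an \emph{obstruction} if
$\gamma\in G$ has colour $0$,
\[
L_\beta\ne0,\qquad\beta(\gamma)=0,\qquad o_\beta(\gamma)\ge2,
\]
and either $x=y$, or $\beta\le1$ at the three points $\gamma y$, $\gamma y/x$,
$\gamma/x$.

\begin{prop}\label{obs}
If an obstruction exists, then $K_0(z)$ is not diagonalizable on $L$, and $L$ is
not completely reducible under $U^v$.
\end{prop}
\begin{proof}
Let $\xi_0\in L_\beta$ be a joint eigenvector of all $P_g(f)$ and $K_i(z)$, and put
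$\xi=F_\gamma(1)\xi_0$. By \eqref{NF} and \eqref{EF},
\begin{equation}\label{jordan}
N(g)\xi=0\quad(g\ne\gamma),\qquad N(\gamma)\xi=F_\gamma(\tau)\xi_0\ne0.
\end{equation}
The last vector is non-zero because $\tau\psi_{\beta,0}$ still has a pole. The first
assertion now follows from Lemma \ref{wave}.

Suppose that $L$ is completely reducible under $U^v$. Let $H=\bigoplus H_\alpha$,
$H_\alpha\subset L_\alpha$, be the joint kernel of the $E_{i,r}$ with $i\ne0$. The
$K_i(z)$, $i\ne0$, act on $H_\alpha$ by scalars. Moreover
$L=\bigoplus_\alpha U^vH_\alpha$, and $U^vH_\alpha$ is the tensor product of an
irreducible module with $H_\alpha$. Hence $N(g)|_H$ extends uniquely to a
$U^v$--endomorphism $\tilde N(g)$ of $L$. We have $\tilde N(g)=N(g)$ if $g$ has
colour $0$. By Lemma \ref{wave},
\begin{equation}\label{tw}
\Delta\tilde N(g)=0\quad\text{if $g$ has non-zero colour.}
\end{equation}

We claim that $\tilde N(g)\xi=0$ if $g\ne\gamma$ and $\beta(g)\le1$. The spaces
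$U^vH_\alpha$ are stable under all $P_{g'}(f)$. So the component $\xi_\alpha$ of
$\xi$ in $U^vH_\alpha$ lies in $L_{\beta+[\gamma]}$ and is killed by $N(g)$. If
$\alpha(g)=0$, then $\tilde N(g)=0$ on $U^vH_\alpha$. If $\alpha(g)=1$, then
$\xi_\alpha$ is obtained from $H_\alpha$ by operators $F_{g'}(f)$ of non-zero colour
with $g'\ne g$. These commute with both $N(g)$ and $\tilde N(g)$, so
$\tilde N(g)\xi_\alpha=N(g)\xi_\alpha=0$. The claim follows.

If $x\ne y$, the claim gives
$\Delta\tilde N(\gamma y)\xi=-N(\gamma)\xi\ne0$, contrary to \eqref{tw}.

If $x=y$, then $n=2$. Put $\zeta_k=\tilde N(\gamma x^k)\xi$. These vectors vanish
for $|k|\gg0$ and, by \eqref{jordan}, for even $k\ne0$. Equation \eqref{tw} says
that $\zeta_{k+1}+\zeta_{k-1}=2\zeta_k$ for even $k$. Hence $\zeta_k=0$ for odd $k$,
and then $\zeta_0=0$, contrary to \eqref{jordan}.
\end{proof}

\begin{prop}\label{nec}
If $\g$ is not admissible, an obstruction exists.
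\end{prop}
\begin{proof}
We work in the plane of one coset and move its origin freely. Starting from
$\beta=0$, we fill empty positions one at a time. Each position $g$ receives a
multiplicity not exceeding the current value of $o_\beta(g)$. By Lemma
\ref{rule}(i), this keeps $L_\beta\ne0$.

\smallskip
\emph{Case 1: $R\ne0$ and $b<0$.} The function $aY-bX$ is $R$--periodic and
increases in both variables. Put the origin at a marked point where it is maximal.
Let $\mu(g)$ be the number of preimages of $g$ in $[0,a]\times\N$. Then
$\Delta\mu=[\pi(0,0)]-[\pi(a+1,0)]\le u_0$. We fill the support of $\mu$ with the
multiplicities $\mu$, in the order of increasing $aY-bX$. When we reach $g$, formula
\eqref{ord} gives
\[
o_\beta(g)=u_0(g)+\mu(g)-\Delta\mu(g)\ge\mu(g),
\]
as required. We stop just before a position $\gamma=\pi(a,Y)$ of colour $0$ with
$Y\ge0$. Here $\mu(\gamma)=2$ and $\beta(\gamma y)=0$. If $a\ge2$, then $\mu\le1$ on
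the column $X=a-1$. If $a=1$, then $x=y$. So $(\beta,\gamma)$ is an obstruction.

\smallskip
\emph{Case 2: $R=0$ or $b\ge0$.} If $R=0$ we put $a=\infty$; in any case $a\ge2$.
Say that a marked point $p$ \emph{dominates} a marked point $p'$ if their labels
differ and $p'=p+(s,-t)$ with $s,t\ge0$. Such pairs exist, since $\g$ is not
admissible. Note that distinct marked points in one column have different labels.

Since $a>0$ and $a>b$, a translate of the cone $\{0\le X\le Y\}$ contains finitely
many marked points. So we can choose a dominated point $p_0$ such that the cone with
vertex $p_0$ contains no dominated point away from its vertex. Among the points $p$
dominating $p_0$, choose one with $s$ minimal and then with $t$ maximal. Put the
origin at $p$, so that $p_0=(s,-t)$. Then $s<a$, since otherwise $(a,b)$ would
dominate $p_0$. By the choice of $p$,
\begin{equation}\label{empty}
\text{no marked point $(X,Y)$ has $0\le X\le s$ and $Y\ge1$.}
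\end{equation}

Let $p_j$ be a marked point in the column $s+j$ strictly higher than $p_{j-1}$, as
long as there is one. Any such point lies in the cone with vertex $p_0$ and so is
not dominated. Hence $p_j$ is the only such point, and it is the highest marked
point of its column. We obtain a finite sequence $p_0,\dots,p_r$.

Suppose that $s+j=a$ for some $j\le r$. Then $p_j=(a,b)$ by \eqref{empty}. If
$s\ge1$, \eqref{empty} also shows that $j=r$. If $s=0$, then $p_1$ has height at
least $1$, because $p$ does not dominate it. So $p_a$ has height at least $a>b$,
which is a contradiction. Thus the columns $0,\dots,s+r$ are distinct modulo $a$,
with one possible exception: $s\ge1$, $s+r=a$ and $p_r=(a,b)$.

We now fill columns from the bottom upwards, in the following order.
\begin{itemize}
\item[1.] If $s\ge1$, the column $0$, starting at height $0$.
\item[2.] The columns $s+j$ for $j=r,r-1,\dots,1$, starting at $p_j$. The column
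$a$, if it occurs, has been filled in step 1.
\item[3.] The columns $1,\dots,s-1$, starting at height $0$.
\item[4.] The column $s$, starting at $p_0$.
\end{itemize}
All multiplicities are $1$, except that in the column $s$ they are $2$ at the
heights $Y\ge0$. The column $s$ is stopped just below a position $\gamma$ of colour
$0$ and height $\ge0$. Every other column is stopped far above all the columns
filled after it.

At an empty position $(X,Y)$ on top of the current column, \eqref{ord} reads
\begin{align*}
o_\beta(X,Y)={}&u_0(X,Y)+\beta(X,Y-1)\\
&+\bigl\{\beta(X-1,Y)-\beta(X-1,Y-1)\bigr\}\\
&+\bigl\{\beta(X+1,Y+1)-\beta(X+1,Y)-u_0(X+1,Y+1)\bigr\}.
\end{align*}
The first brace is non-negative, and it equals $1$ for $Y=0$, $1\le X\le s$. The
second brace is also non-negative. Indeed, a marked point of the column $X+1$ above
the start of the column $X$ is one of $p_1,\dots,p_r$, and it is the bottom of a
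column filled earlier. It follows that $o_\beta\ge1$ at every step, and that
$o_\beta\ge2$ in the column $s$ from height $0$ on. Finally $\beta(\gamma y)=0$, and
$\beta\le1$ on the column $s-1$. So $(\beta,\gamma)$ is an obstruction.
\end{proof}

Propositions \ref{thin}--\ref{nec} give our main theorem.

\begin{thm}\label{main}
Let $n\ge2$, let $d\in\C^\times$ be arbitrary, and let $q$ not be a root of unity.
For an irreducible integrable highest weight module $L(\g)$ of any level, the
following are equivalent:
\begin{itemize}
\item[(a)] $L(\g)$ is completely reducible under the level--$0$ action of
$U'_q(\sll)$;
\item[(b)] the currents $K_i^\pm(z)$, $i\in\Z/n\Z$, are diagonalizable on $L(\g)$;
\item[(c)] $\g$ is admissible.
\end{itemize}
In this case, with the normalization \eqref{R}, there is an isomorphism of
level--$0$ $U'_q(\sll)$--modules
\[
L(\g)\simeq\bigoplus_sV_s.
\]
The sum is over all skeletons of $\g$, and each tensor product $V_s$ of skew diagram
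modules is irreducible.
\end{thm}

\subsection{Two special cases}
Let $x^n=1$, $\ell=1$ and $g_1=\pi(i,0)$. There is one diagram $D_0(s)$, and it
contains each of the contents $1,2,\dots$ once. So it is a border strip. Its column
heights are $m_1,\dots,m_r,n,n,\dots$, subject only to $1\le m_k\le n$, $m_r<n$ and
$\sum m_k\equiv i\bmod n$. By Theorem \ref{hor} below, $L=V(\Lambda_i)$. We recover
the theorem of \cite{T}, where the strips are drawn rotated by $180^\circ$.

Let $x^{n+\ell}y^\ell=1$, let $0\le i_1\le\dots\le i_\ell<n$, and put
$g_k=\pi(i_k+k,k)$. Then $\g$ is admissible. The configurations are cylindric
partitions, and $L$ is the evaluation module of $U_q(\gll)$ with highest weight
$\sum_k\Lambda_{i_k}$ \cite{FJM,BMRT}. Again there is one diagram $D_0(s)$, and all
its rows have $\ell$ boxes. For $\Lambda=\ell\Lambda_0$ these are the diagrams of
\cite{U}.

\section{The modules $V(\Lambda)$ of higher level}

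\subsection{Restriction to the horizontal subalgebra}
\begin{thm}\label{hor}
The module $L(\g)$ has finite length over $U^h$ if and only if $\ell=1$ and
$d^n=q^{\pm n}$. In that case it is isomorphic to $V(\Lambda_{i_1})$.
\end{thm}

\begin{proof}
\emph{Step 1: the case $d^n\ne q^{\pm n}$.} Here we use the horizontal Heisenberg
algebra of \cite[\S\S2.2--2.4]{FJMM2}. In the toroidal algebra with the central
element $q^c$, the first modes $H_{i,\pm1}$ of the Cartan currents satisfy
\begin{gather*}
[H_{i,1},H_{j,-1}]=C_{ij}\frac{q^c-q^{-c}}{q-q^{-1}},\\
C_{ij}=(q+q^{-1})\delta_{ij}-d\,\delta_{i,j-1}-d^{-1}\delta_{i,j+1}.
\end{gather*}
The same matrix and its transpose govern their commutators with $E_j(z)$, $F_j(z)$.
We have $\det C=q^n+q^{-n}-d^n-d^{-n}\ne0$, and the minor with $i,j\ne0$ is
$[n]_q\ne0$. So there are elements $H_{0,\pm1}+\sum_{i\ne0}c_i^\pm H_{i,\pm1}$
commuting with the vertical subalgebra.

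Miki's automorphism \cite{M1,FJMM2} carries the vertical subalgebra onto the
horizontal one, $q^c$ to $(K_0\cdots K_{n-1})^{-1}$, and the $H_{i,\pm1}$ to
iterated $q$--commutators of the generators. We get operators $Z_\pm$ on $L$ which
commute with $U^h$ and satisfy
\[
[Z_+,Z_-]=-[\ell]_q\det C/[n]_q\ne0.
\]
By Section \ref{hw}, these identities need no genericity assumption. If $L$ had
finite length over $U^h$, the $Z_\pm$ would act on the non-zero finite-dimensional
space of its $U^h$--singular vectors. Taking the trace gives a contradiction.

\smallskip
\emph{Step 2: level $1$.} From now on $R=\Z(n,0)$. Write
$\ch_tL=\sum_\beta t^{|\beta|}\dim L_\beta$ for the principally specialized
character. If $\ell=1$, then by Proposition \ref{thin} it counts $n$--restricted
partitions, and so equals $\prod_{r\ge1}(1-t^{nr})/(1-t^r)$. This is the principally
specialized character of $V(\Lambda_{i_1})$ \cite{K}. Hence $L=V(\Lambda_{i_1})$. It
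remains to treat $\ell\ge2$.

\smallskip
\emph{Step 3: a module which covers $L$.} The row $Y$ of an element $\pi(X,Y)$ is
now well defined. Let $Y_k$ be the row of $g_k$. For an $\ell$--tuple
$\boldsymbol\lambda=(\lambda^{(k)})$ of $n$--restricted partitions put
\[
\beta_{\boldsymbol\lambda}=\sum_k\sum_{r\ge0}\ \sum_{0\le X<\lambda_r^{(k)}}
[g_kx^Xy^r],\qquad
\sigma_{\boldsymbol\lambda}=\sum_k\sum_{r\ge0}[g_kx^{\lambda_r^{(k)}}y^r].
\]
For $\beta=\beta_{\boldsymbol\lambda}$ we have
\begin{equation}\label{sigma}
\sigma_{\boldsymbol\lambda}(g)=\sigma_\emptyset(g)+\beta(g/x)-\beta(g),\qquad
u_\beta(g)=\sigma_{\boldsymbol\lambda}(g)-\sigma_{\boldsymbol\lambda}(g/y).
\end{equation}

We construct an integrable highest weight module $M(\g)$, with a graded surjection
onto $L(\g)$, such that
\[
\dim M(\g)_\beta=\#\{\boldsymbol\lambda\mid\beta_{\boldsymbol\lambda}=\beta\}.
\]
Replace $g_k$ by $g_k\cdot(0,1+k\varepsilon)$ and work over the algebraic closure of
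$\C(\varepsilon)$, a field isomorphic to $\C$. The new points lie in different
cosets. By Proposition \ref{thin}, the irreducible module has a basis indexed by the
$\boldsymbol\lambda$. Take the $\C[\varepsilon]_{(\varepsilon)}$--span of the words
in the $F_{i,r}$ applied to $v$. It is stable under $\E$ and the $P_i(f)$. On each
weight space, $F_i(f)=0$ for $f$ divisible by a fixed monic polynomial whose roots
are units of this ring. So the weight spaces of the span are finitely generated, and
they are lattices. Their reduction at $\varepsilon=0$ is $M(\g)$.

Call $\g$ \emph{aligned} if any two $g_k$ in one coset differ by a power of $y$. We
will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $T\ge\max_kY_k$. Suppose that in each coset the support of
$\sigma_{\boldsymbol\lambda}$ meets the row $T$ in one point, and that
$u_{\beta_{\boldsymbol\lambda}}\ge0$ in the rows $\le T$. Then the parts of each
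$\lambda^{(k)}$ in the rows $\le T$ are equal. In these rows
$u_{\beta_{\boldsymbol\lambda}}=\sum_k[g'_k]$, where $\g'$ is aligned and $g'_k$
lies in the row $Y_k$.
\end{itemize}
Indeed, by \eqref{sigma} the support of $\sigma_{\boldsymbol\lambda}$ in these rows
lies in one column of each coset. So the parts in question are congruent modulo $n$,
and they are equal because $\lambda^{(k)}$ is $n$--restricted.

Let $\g$ be aligned. Applying $(*)$ with large $T$, we see that
$u_{\beta_{\boldsymbol\lambda}}\ge0$ only for $\boldsymbol\lambda=\emptyset$. A
non-zero proper submodule of $M(\g)$ would contain a singular eigenvector of the
$K_i(z)$, and its eigenvalue would be a product of non-negative powers of the
$\Psi_g$ \cite{CP}. Therefore
\begin{equation}\label{ML}
M(\g)=L(\g)\quad\text{if $\g$ is aligned.}
\end{equation}

\smallskip
\emph{Step 4: a lower bound for $\ch_tL$.} Let $\g$ be arbitrary, with
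$0\le i_k<n$. For large $m$ put
\[
\kappa_r^{(k)}=\max\bigl(0,\,nm-i_k-(n-1)r\bigr).
\]
This partition is obtained from $\emptyset$ in $nm$ steps, by adding all addable
squares of colour $0$, then of colour $1$, and so on. At no step is there a
removable square of the current colour. So its weight is $\omega\Lambda_{i_k}$,
where $\omega=(s_{n-1}\cdots s_1s_0)^m$ lies in the affine Weyl group. The character
of $M(\g)$ is that of $\bigotimes_kV(\Lambda_{i_k})$, so the weight $\omega\Lambda$
has multiplicity $1$ in $M(\g)$. This weight occurs in $L$. Hence
$L_{\beta_{\boldsymbol\kappa}}\ne0$.

Let $T$ be the last row in which all $\kappa^{(k)}$ are non-empty. Then
$T=nm/(n-1)+O(1)$, and $\beta_{\boldsymbol\kappa}$ has $O(1)$ squares in the rows
$\ge T$. In the row $T$, $\sigma_{\boldsymbol\kappa}$ is supported on the colour
$0$, hence on one point of each coset.

Choose $\alpha$ with $|\alpha|$ minimal such that $L_\alpha\ne0$ and
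$\alpha=\beta_{\boldsymbol\kappa}$ in the rows $\ge T$. By Lemma \ref{rule}(ii),
$u_\alpha\ge0$ in the rows $\le T$. By Step 3, $\alpha=\beta_{\boldsymbol\lambda}$
for some $\boldsymbol\lambda$. By \eqref{sigma},
$\sigma_{\boldsymbol\lambda}=\sigma_{\boldsymbol\kappa}$ in the row $T$. Thus $(*)$
applies. It shows that $|\alpha|=O(T)$. It also shows that Lemma \ref{local} applies
with an aligned $\g'$, the set $W$ being the union of the rows $<T$. Together with
\eqref{ML} this gives, for $0<t<1$,
\[
\ch_tL\ \ge\ t^{O(T)}\prod_{k=1}^\ell\ \prod_{r=1}^{T-Y_k}\frac{1-t^{nr}}{1-t^r}.
\]

\smallskip
\emph{Step 5: comparison of growth.} Put $t=\exp(-\epsilon)$ and let
$\epsilon\to0$. For fixed $r_0,r_1>0$ one has
\[
-\epsilon\log\prod_{r\ge0}(1-t^{r_0+rr_1})\to\frac{\pi^2}{6r_1}.
\]
Taking $T$ of order $\epsilon^{-3/2}$ in Step 4, we obtain
\begin{equation}\label{growth}
\liminf_{\epsilon\to0}\epsilon\log\ch_tL\ \ge\ \frac{\pi^2}6\cdot\frac{\ell(n-1)}n.
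\end{equation}
For a dominant weight $\mu$ of level $\ell$, the principally specialized character
of $V(\mu)$ is \cite[\S10.10]{K}
\[
\prod_{\alpha>0}\left(\frac{1-t^{(\mu+\rho,\alpha)}}{1-t^{(\rho,\alpha)}}
\right)^{\operatorname{mult}\alpha}.
\]
The positive roots, counted with multiplicity, form $n^2-1$ progressions with
difference $\delta$, and $(\rho,\delta)=n$, $(\mu+\rho,\delta)=n+\ell$. So if $L$
had finite length over $U^h$, the limit in \eqref{growth} would be
\[
\frac{\pi^2}6(n^2-1)\Bigl(\frac1n-\frac1{n+\ell}\Bigr)
=\frac{\pi^2}6\cdot\frac{\ell(n-1)}n\cdot\frac{n+1}{n+\ell}.
\]
This contradicts \eqref{growth} when $\ell\ge2$.
\end{proof}

\begin{cor}
Let $V$ be a non-zero finite direct sum of irreducible integrable highest weight
$U_q(\sll)$--modules of level $\ell\ge2$. For no value of $d$ does the action of
$U^h$ on $V$ extend to an action of $\E$ compatible with the grading by affine
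weights.
\end{cor}
\begin{proof}
Otherwise a joint eigenvector of the $K_i^\pm(z)$ of maximal weight would generate a
module with a quotient $L(\g)$ of level $\ell$ and of finite length over $U^h$.
\end{proof}

\subsection{The spectral decomposition}
We recall the decomposition of \cite[\S3]{KKN} for $V(\ell\Lambda_0)$. Let
$\vec h=(h_1,h_2,\dots)$, $0\le h_i\le\ell$, agree with the periodic sequence
$(0^{n-1},\ell)^\infty$ in almost all places. Consider the skew diagram with rows of
length $\ell$, numbered upwards, in which the row $i+1$ is shifted by $h_i$ to the
right of the row $i$. A semi-standard tableau with entries $1,\dots,n$ is
\emph{non-movable} if, whenever $h_i>0$, the rows $i$ and $i+1$ cease to be
semi-standard when the shift is reduced to $h_i-1$. Let $\chi_{\vec h}$ be the
$\mathfrak{sl}_n$--character of the set of non-movable tableaux. The character of
$V(\ell\Lambda_0)$ is the sum of the $\chi_{\vec h}$, each placed in an explicit
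degree. If $\ell=1$ or $n=2$, every non-zero $\chi_{\vec h}$ is the character of an
irreducible Yangian module \cite{KKN}.

For a character with highest weight $\mu$, let $m_1,m_2,m_{12}$ be the
multiplicities of the weights $\mu-\alpha_1$, $\mu-\alpha_2$ and
$\mu-\alpha_1-\alpha_2$.

\begin{lemma}\label{ineq}
Let $n\ge3$. An irreducible finite-dimensional $U'_q(\sll)$--module with $m_1>0$
satisfies $m_{12}>m_1m_2$.
\end{lemma}
\begin{proof}
The module is $U^vv\subset L(\g)$ for some $\g$. By \eqref{EF},
$\dim L_{[g]}=\max(o_0(g),0)$. Let $g$ have colour $1$ and $g'$ have colour $2$. By
\eqref{ord},
\[
o_{[g]}(g')-o_0(g')=\delta_{g',gx}-\delta_{g,g'y}=o_0(g)-o_{[g']}(g).
\]
So Lemma \ref{rule}(i), applied in a suitable order, gives
\[
\dim L_{[g]+[g']}\ge\dim L_{[g]}\,\dim L_{[g']}.
\]
It remains to find one strict inequality. Define the successor of an element of
colour $1$ (resp.\ $2$) as its product with $x$ (resp.\ $y$). Choose $g_k$ of colour
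$1$ or $2$ such that no member of $\g$ is among its iterated successors, and let
$g^+$ be its successor. Then $o_0(g_k)>0$, $o_0(g^+)=0$ and $o_{[g_k]}(g^+)=1$.
Hence $L_{[g_k]+[g^+]}\ne0$, while $L_{[g^+]}=0$.
\end{proof}

\begin{thm}\label{spec}
Let $n\ge3$, $\ell\ge2$, and let
\[
\vec h=\bigl((1,1,\ell,0^{n-1},\ell)^n,\ (0^{n-1},\ell)^\infty\bigr).
\]
Then $\chi_{\vec h}$ is non-zero, and it is not the character of an irreducible
finite-dimensional module of $U'_q(\sll)$ or of the Yangian $Y(\mathfrak{sl}_n)$.
\end{thm}
\begin{proof}
Each run $0^{n-1}$ gives a rectangle of height $n$. Its filling is unique, and it is
non-movable with respect to the adjacent rows. Hence $\chi_{\vec h}=\chi^n$, where
$\chi$ is the character of the non-movable tableaux with three rows and shifts
$1,1$. The middle $\ell-2$ columns of this shape have height $3$.

Only the entries $1,2,3$ occur in the weights that we need. From bottom to top the
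rows are then
\[
(a_1,a_3,3^{\ell-2}),\qquad(a_2,2^{\ell-2},b_3),\qquad(1^{\ell-2},b_2,b_1).
\]
The tableau is semi-standard if $a_1\le a_3$, $a_2<a_3$, $b_2<b_3$ and $b_2\le b_1$.
Each of the two triples gives the adjoint character of $\mathfrak{sl}_3$. So for all
semi-standard tableaux together, $(m_1,m_2,m_{12})=(2,2,6)$.

A tableau is movable exactly when either $a_2<a_1$, $a_3=3$, $b_3=2$, or $a_2=2$,
$b_2=1$, $b_1<b_3$. Among the weights considered, this excludes only
\[
(a_1,a_2,a_3;\,b_1,b_2,b_3)=(2,1,3;\,1,1,2),\quad(1,2,3;\,1,1,2),
\]
both of weight $\mu-\alpha_1-\alpha_2$. Thus $(m_1,m_2,m_{12})=(2,2,4)$ for $\chi$,
and $(m_1,m_2,m_{12})=(2n,2n,4n^2)$ for $\chi^n$. By Lemma \ref{ineq}, $\chi^n$ is
not an irreducible character of $U'_q(\sll)$. The irreducible finite-dimensional
modules of the Yangian have the same characters \cite{GT}.
\end{proof}

\end{document}
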